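\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Gnp}{\mathcal G(n,p)}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\ee}{\mathrm e}
\newcommand{\Zb}{\overline Z}

\title{Cycle factors of optimal girth and linking systems of optimal depth in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if $(1+\eps)\ln n\le np\le n^{o(1)}$, then asymptotically almost surely $\Gnp$ contains every cycle factor of girth at least $(1+\eps)\ln n/\ln(np)$. Both the density and the girth are asymptotically best possible. This confirms a conjecture of Cohen Antonir, Lichev and Zhukovskii. For $np\ge\ln^2n$ we also show that $\Gnp$ is a linking system of depth $(1+o(1))\ln n/\ln(np)$, which is again best possible.

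Both results follow from a theorem on spanning subdivisions with prescribed branch vertices and path lengths. Its proof combines a recent large deviation form of the Park--Pham theorem with a Connecting Lemma for paths of asymptotically minimal length.
\end{abstract}

\section{Introduction}

Let $\Gnp$ be the random graph on $[n]$ in which every pair is an edge independently with probability $p$. It is classical that for $np\ge(1+\eps)\ln n$ this graph is Hamiltonian \emph{asymptotically almost surely} (a.a.s.), that is, with probability tending to $1$. Here we ask which other \emph{cycle factors}, or spanning $2$-regular subgraphs, it contains. The cycles cannot all be too short. The expected number of cycles of length $k$ is at most $(np)^k$, so for $k\le(1-\eps)\ln n/\ln(np)$ there are too few of them to cover the vertex set.

For constant $k$, Ferber, Kronenberg and Luh \cite{FKL} found the threshold for containing all cycle factors of girth at least $k$. At the other end of the range, a theorem of Kahn, Lubetzky and Wormald \cite{KLW} gives a factor of cycles of length about $4.82\log_2n$ when $np\ge(2+\eps)\ln n$. Recently, Cohen Antonir, Lichev and Zhukovskii \cite{CLZ} proved that for some large constants $C$ and $K$ and $C\ln n\le np\le n^{o(1)}$, a.a.s.\ $\Gnp$ contains all cycle factors of girth at least $K\ln n/\ln(np)$. They conjectured that both constants can be replaced by $1+o(1)$ \cite[Conjecture 1.6]{CLZ}. Our first result confirms this.

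\begin{theorem}\label{thm:cycles}
Let $\eps>0$ and $(1+\eps)\ln n\le np\le n^{o(1)}$. Then a.a.s.\ $\Gnp$ contains a copy of every $n$-vertex cycle factor of girth at least $(1+\eps)\ln n/\ln(np)$.
\end{theorem}

Our second result concerns linking systems. Let $A$ and $B$ be disjoint sets of $n/(k+1)$ vertices in an $n$-vertex graph $G$. Then $G$ is an \emph{$(A,B)$-linking system of depth $k$} if for every bijection $\phi\colon A\to B$ it contains vertex-disjoint paths of length $k$ joining $a$ to $\phi(a)$ for all $a\in A$. Such paths necessarily cover every vertex. Linking systems are a basic tool for embedding spanning structures \cite{HMMP,Mon}. It is shown in \cite{CLZ} that depth about $50\ln n/\ln(np)$ suffices in $\Gnp$ for $np\ge C\ln n$, and the problem of finding the minimum depth is raised there. We solve it asymptotically for $np\ge\ln^2n$.

\begin{theorem}\label{thm:linking}
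Let $\eps>0$ and $\ln^2n\le np\le n^{o(1)}$. Let $k\ge(1+\eps)\ln n/\ln(np)$ and let $A,B\subseteq[n]$ be fixed disjoint sets of size $n/(k+1)$. Then a.a.s.\ $\Gnp$ is an $(A,B)$-linking system of depth $k$.
\end{theorem}

The maximum degree is a.a.s.\ $O(np)$, so for $k\le(1-\eps)\ln n/\ln(np)$ a vertex of $A$ cannot even reach all of $B$. We do not prove Theorem \ref{thm:linking} for $np<\ln^2n$. Section \ref{sec:remarks} explains what is missing there.

Both theorems come from one statement. A \emph{pattern} is a multigraph $H$ on an initial segment $[h]$ of $[n]$, with loops allowed and no isolated vertices, together with integer \emph{lengths} $(\ell_e)_{e\in E(H)}$ such that $h+\sum_e(\ell_e-1)=n$. A \emph{realisation} of $H$ is a graph on $[n]$ obtained by replacing each edge $e$ with a path of length $\ell_e$ between the same ends, so that the interiors of the paths partition $[n]\setminus[h]$. Let $\cP(n,\ell,\Delta)$ be the set of patterns with maximum degree at most $\Delta$ and all lengths at least $\ell$.

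\begin{theorem}\label{thm:main}
Fix $\eps,K>0$ and $\Delta\ge2$. Let $(1+\eps)\ln n\le np\le n^{o(1)}$ and $\ell=\lceil(1+\eps)\ln n/\ln(np)\rceil$.
\begin{enumerate}[(i)]
\item If $np\ge\ln^2n$, then a.a.s.\ $\Gnp$ contains a realisation of every $H\in\cP(n,\ell,\Delta)$.
\item If $\cP\subseteq\cP(n,\ell,\Delta)$ is a given family of size at most $\exp(\ln^Kn)$, then a.a.s.\ $\Gnp$ contains a realisation of every $H\in\cP$.
\end{enumerate}
\end{theorem}

For example, take $H$ to be a cycle. Then for $np=(1+\eps)\ln n$ there is a.a.s.\ a Hamilton cycle which visits $(1-\eps)n\ln\ln n/\ln n$ given vertices in a given order. Frieze and Pegden \cite{FP} conjectured this order of magnitude, at the slightly smaller density where Hamilton cycles first appear.

Section \ref{sec:prelim} collects tools and fixes the parameters. Section \ref{sec:conn} contains the Connecting Lemma, and Section \ref{sec:covers} the main construction. We deduce the three theorems in Section \ref{sec:main}.

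\subsubsection*{Notation}
A path whose two ends coincide is understood to be a cycle. We write $N(S)$ for the set of vertices with a neighbour in $S$, and $e(S,T)$ for the number of adjacent ordered pairs in $S\times T$. Constants $c,C>0$ and implicit constants may depend on $\eps$, $K$ and $\Delta$. We always assume that $n$ is large.

\subsection{Overview of the method}

We follow the scheme which Campos, Morris, Morris and Riordan \cite{CMMR} introduced for universality at polynomial densities. After exposing most of the random graph, we consider the hypergraph of the edge sets that would complete a realisation of $H$. If it has no cover of small weight, then by a theorem of Ortega \cite{Ort} the remaining random edges complete a realisation with probability high enough for a union bound over $H$. To show that a given family of small weight is not a cover, one deals with exceptional vertices using the exposed edges and applies the Local Lemma to the rest.

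In our setting the paths are barely longer than the distance between their ends, and there is no room for the logarithmic loss in Ortega's theorem. We therefore build almost all of each path from exposed edges, leaving only short \emph{gaps}. The unused vertices are grouped into paths on two or three vertices, called \emph{units}, and the Local Lemma distributes the units among the gaps. The ends of the gaps and of the units lie in a sparse random set, and this pays for the logarithmic loss.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tools}

A \emph{cover} of a hypergraph $\cF$ is a family $\cU$ of nonempty sets such that each edge of $\cF$ contains a member of $\cU$. Let $w_q(\cU)=\sum_{S\in\cU}q^{|S|}$, and let $\tau_q(\cF)$ be the minimum of $w_q(\cU)$ over all covers, with $\tau_q(\cF)=\infty$ if $\emptyset\in\cF$. We write $V_r$ for a binomial random subset of $V$ with density $r$.

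\begin{theorem}[Ortega {\cite[Theorem 1.1]{Ort}}]\label{thm:ortega}
Let $\cF$ be a hypergraph on a set $V$ of size $N\ge3$ with edges of size at most $k$, where $k\ge2$. Let $\kappa=2^{10}\log k\log N$ and $0<\kappa q<1$. Then $V_{\kappa q}$ contains no edge of $\cF$ with probability at most $\exp(-\kappa\tau_q(\cF)/4)$.
\end{theorem}

If a weaker bound on the probability is enough, the argument of Park and Pham \cite{PP} reduces $\kappa$.

\begin{corollary}\label{cor:pp}
There is an absolute constant $C_0$ with the following property. Let $\cF$ be a hypergraph on a set $V$ of size $N\ge3$, let $L\ge3$ be an integer, and let $r=C_0q\ln N\ln L<1$. If $\tau_q(\cF)\ge5L$, then $V_r$ contains no edge of $\cF$ with probability at most $3\ee^{-L}$.
\end{corollary}
\begin{proof}
Suppose all edges have size at most $k$, and expose $W=V_{256q}$. For $E\in\cF$ let $F(E)\subseteq E$ be a smallest set of the form $E'\setminus W$ with $E'\in\cF$ and $E'\subseteq E\cup W$. Let $\cU$ consist of the sets $F(E)$ of size more than $k/2$. By minimality, $F(E)$ lies in every edge contained in $W\cup F(E)$. So each set $Z$ equals $W\cup F$ for at most $2^k$ pairs $(W,F)$ with $F\in\cU$. Since $\Pr[W=Z\setminus F]\,q^{|F|}\le256^{-k/2}\Pr[W=Z]$, we get $\mathbb E\,w_q(\cU)\le8^{-k}$. Hence $w_q(\cU)\le2^{-k}$ with probability at least $1-4^{-k}$.

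Replace $\cF$ by the family of the remaining sets $F(E)$, and repeat this with fresh randomness for $k=N,N/2,N/4,\dots$ while $k\ge L$. With probability at least $1-2\cdot4^{-L}$, the final hypergraph has edges of size at most $L$ and $\tau_q\ge5L-1$. If it contains $\emptyset$ we are done. Otherwise apply Theorem \ref{thm:ortega} to it.
\end{proof}

We use Haxell's matching criterion \cite{Hax} in the form given in \cite{AH}.

\begin{theorem}\label{thm:haxell}
Let $\mathcal H_1,\dots,\mathcal H_t$ be finite families of nonempty sets. Suppose that for every nonempty $I\subseteq[t]$ and every choice of at most $2|I|-2$ members of $\bigcup_{i\in I}\mathcal H_i$, some member of this union is disjoint from all of them. Then there are pairwise disjoint sets $E_i\in\mathcal H_i$, $i\in[t]$.
\end{theorem}

Finally, consider independent uniformly random bijections, whose domains and ranges are pairwise disjoint finite sets. An \emph{atomic event} $A$ prescribes the images of $|A|\ge1$ elements. It \emph{involves} these elements and their images. The next statement is the Local Lemma for permutations \cite{HS,LS}, applied with weights $\ee^{|A|}\Pr[A]$.

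\begin{lemma}\label{lem:lll}
Suppose a family of atomic events satisfies $\sum_{A\text{ involves }x}\ee^{|A|}\Pr[A]\le1/4$ for every element $x$. Then with positive probability none of the events occurs.
\end{lemma}

\subsection{Parameters and expansion}

From here to the end of the proof of Theorem \ref{thm:main} we assume its hypotheses, with $\eps\le1$. Put $d=np$ and
\[
\theta=\ell^{-\eps/1000},\quad \gamma=\theta^5,\quad D=\lceil\gamma^3d\rceil,\quad
t_0=\Big\lfloor\frac{\gamma^2n}{\ell}\Big\rfloor,\quad h_0=\Big\lfloor\frac n{2\Delta\ell}\Big\rfloor,\quad k_0=\Big(1+\frac\eps2\Big)\frac{\ln n}{\ln d}.
\]
We will often use that $\ell\to\infty$, $\theta\to0$, $\gamma^{-10}=o(\sqrt\ell)$, $\ell=o(d)$ and $\ln n\le d$.

We expose independent random graphs $G_1,G_2,G_3$ with edge probabilities $p_1=(1-\eps/4)p$, $\eps p/8$ and $\eps p/8$. Their union can be coupled as a subgraph of $\Gnp$. \emph{Neighbourhoods always refer to $G_1$.} As $np_1\ge(1+\eps/2)\ln n$, Chernoff's inequality shows that a.a.s.\ every vertex has degree at most $Cd$ and at least $cd$ neighbours outside $[3n/\ell]$. The spectral bound in \cite[Theorem 5.2]{LR} shows that a.a.s.
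\begin{equation}\label{eq:mix}
\big|e(S,T)-p_1|S||T|\big|\le C\sqrt{d|S||T|}\qquad\text{for all }S,T\subseteq[n].
\end{equation}
We fix a graph $G_1$ with these properties. A vertex is \emph{$Z$-heavy} if it has at least $\gamma d/4$ neighbours in $Z$.

\begin{lemma}\label{lem:exp}\leavevmode
\begin{enumerate}[(a)]
\item If all vertices of $S$ are $Y$-heavy, then $|N(S)\cap Y|\ge\min\{10D|S|,\gamma n/8\}$. In particular, if $|Z|<\gamma n/8$ then at most $|Z|/(10D)$ vertices are $Z$-heavy.
\item Every set $Z$ with $|Z|<\gamma n/16$ lies in a set $\Zb$ of size at most $2|Z|$ which contains all $\Zb$-heavy vertices.
\item If $|S|,|T|\ge\gamma n/8$ then $e(S,T)>0$. If $|Y|\ge\theta^4n$, then at most $n/(\gamma d)$ vertices have fewer than $3\gamma d$ neighbours in $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $T=N(S)\cap Y$. If $|T|<\gamma n/8$, then \eqref{eq:mix} gives $\gamma d|S|/8\le C\sqrt{d|S||T|}$, so $|T|\ge10D|S|$. For (b), keep adding vertices which are heavy for the current set. If $|Z|\ge1$ vertices were added, they would all be heavy for a set of size $2|Z|$, contrary to (a). The first part of (c) is immediate from \eqref{eq:mix}. In the second, the exceptional set $S$ has $e(S,Y)\le p_1|S||Y|/2$, so \eqref{eq:mix} gives $|S|=O(n/(\theta^4d))$.
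\end{proof}

We also fix seven disjoint \emph{reserves} $Q_0,Q_1,Q_2,R_1,R_2,Y_1,Y_2$ outside $[3n/\ell]$, using the Local Lemma as in \cite{HKS}. Assign each vertex outside $[3n/\ell]$ independently to at most one of them, choosing each with probability $\theta^4$. The event that a given vertex has less than half or more than twice its expected number of neighbours in some reserve has probability $\exp(-\Omega(\theta^4d))$. It depends on $O(d^2)$ other such events. So we may assume that \emph{every vertex has at least $3\gamma d$ and at most $O(\theta^4d)$ neighbours in each reserve}. By double counting, each reserve has size $O(\theta^4n)$.

\section{Connecting Lemma}\label{sec:conn}

A \emph{request} is a triple $(u,v,k)$ with \emph{ends} $u,v\in[n]$ and integer \emph{length} $k\in[k_0,2\ell]$. It is \emph{met} by a $u$--$v$ path of length $k$ in $G_1\cup G_2$. A \emph{system} is a list of requests in which each vertex occurs as an end at most $\Delta$ times. Its \emph{volume} is the sum of $k-1$ over its requests. A \emph{solution} is a family of internally disjoint paths, one meeting each request.

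\begin{lemma}[Connecting Lemma]\label{lem:conn}
A.a.s.\ the following hold for $i\in\{1,2\}$.
\begin{enumerate}[(a)]
\item Every system of at most $t_0$ requests with ends outside $Q_i\cup R_i$ has a solution with all internal vertices in $Q_i\cup R_i$.
\item For every set $W$ disjoint from the reserves, every system of volume at most $|W|-\theta^4n$ with ends outside $W^+=W\cup Q_0\cup Q_i\cup R_i$ has a solution with all internal vertices in $W^+$.
\end{enumerate}
\end{lemma}

Like the connecting lemmas in \cite{FN,NS}, it reduces to meeting just one out of $t$ given requests. The following claim is proved in Section \ref{sec:claim}.

\begin{claim}\label{cl:one}
A.a.s.\ the following holds for all distinct reserves $Q,R$, all $1\le t\le t_0$ and all $Z'\subseteq Q$ with $|Z'|\le5\gamma^{-2}t$. Let $Y$ be a set disjoint from $Q$ such that either
\begin{enumerate}[(A)]
\item $Y=R\setminus Z$ for some $Z$ with $|Z|\le4\ell t$, or
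\item $t=t_0$ and $|Y|\ge\theta^4n$.
\end{enumerate}
Then in every system of $t$ requests with ends outside $Q\cup Y$, some request is met by a path whose first and last internal vertices lie in $Q\setminus Z'$ and whose other internal vertices lie in $Y$.
\end{claim}

\begin{proof}[Proof of Lemma \ref{lem:conn}]
For (a), assign to each request the interiors of the paths which meet it and have their first and last internal vertices in $Q_i$ and the others in $R_i$. Any $2t-2$ such sets contain at most $4t$ vertices of $Q_i$ and at most $4\ell t$ vertices of $R_i$. So case (A) verifies the condition of Theorem \ref{thm:haxell}.

For (b), note that there are at most $2n/\ell$ requests. While more than $t_0$ are unmet, apply case (B) to $t_0$ of them. Here $Q=Q_0$, the set $Z'$ consists of the at most $4n/\ell$ used vertices of $Q_0$, and $Y$ is the unused part of $W$. Finish with (a).
\end{proof}

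\subsection{Covering a prescribed set}

We next make the paths pass through an arbitrary small set $X$. This set may contain a whole ball of the graph, so we cannot give each $x\in X$ a path which avoids the rest of $X$. Instead we let these paths run through $X$ and discard some of them afterwards.

\begin{corollary}\label{cor:cover}
A.a.s.\ the following holds for every set $U$ disjoint from the reserves and every $X\subseteq[n]\setminus U$ with $|X|\le t_0$. Consider a system with all ends in $U$, all lengths at least $k_0+3$ and volume at most $n-|U|-\theta^{7/2}n$, in which every vertex of $[h_0]$ is an end. Then it has a solution whose internal vertices avoid $U$ and include $X$.
\end{corollary}
\begin{proof}
We first show that a.a.s.\ the following holds.
\begin{itemize}
\item[$(*)$] For $i\in\{1,2\}$ and all $I,Z\subseteq[n]$ with $1\le|I|\le t_0$ and $|Z|\le16|I|$, there are $x\in I$, $y,y'\in Y_i\setminus Z$ and $a\in[h_0]\setminus Z$ with $xy,yy'\in G_1$ and $y'a\in G_2$.
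\end{itemize}
Two applications of Lemma \ref{lem:exp}(a) give at least $\mu=\min\{D^2|I|,\gamma n/16\}$ candidates for $y'$. There are at least $h_0/2$ candidates for $a$, and $ph_0\to\infty$. So a given pair $(I,Z)$ fails with probability at most $\ee^{-\mu}$. The number of pairs with a given value of $|I|$ is $\exp(O(|I|\ln(n/|I|)))=\ee^{o(\mu)}$, and $(*)$ follows.

Give $x\in X$ colour $1$ if $x\in Q_1\cup R_1\cup Y_1$, and colour $2$ otherwise. For $x$ of colour $i$, consider all sets $\{y,y',r\}$ such that $y,y'\in Y_{3-i}$ and $xyy'a$ is a path in $G_1\cup G_2$ to an end $a$ of the request $r$. These families satisfy the condition of Theorem \ref{thm:haxell}. Indeed, given $I\subseteq X$ and at most $2|I|-2$ such sets, let $Z$ consist of their vertices and the ends of their requests, and apply $(*)$ to the larger colour class of $I$. We obtain disjoint sets $\{y_x,y_x',r(x)\}$ for $x\in X$. Write $r(x)=(a_x,b_x,k_x)$, where $xy_xy'_xa_x$ is the corresponding path.

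Give $r(x)$ the colour opposite to that of $x$, and give all other requests colour $1$. For each $x\in X$ create a new request $(x,b_x,k_x-3)$ with the colour of $x$. The old and new requests of each colour form a system. The one of colour $2$ has $|X|$ requests, and we solve it by Lemma \ref{lem:conn}(a) with $i=1$. The volume of the one of colour $1$ is at most the original volume. We solve it by Lemma \ref{lem:conn}(b) with $i=2$, where $W$ consists of all vertices outside $U$ and the reserves.

Call the vertices of $X$ and the original requests \emph{objects}. Each object $o$ now has a path $P_o$. For a request this is the path which meets it. For $x\in X$ it is $a_xy'_xy_xx$ followed by the path from $x$ to $b_x$, so $P_x$ meets $r(x)$. The interiors of these paths, with $x$ omitted from that of $P_x$, are pairwise disjoint.

Draw an arc from each $x$ to $r(x)$, and from $o$ to $x$ whenever $x\ne o$ is an internal vertex of $P_o$. Every arc joins objects of different colours. A digraph without odd cycles has a \emph{kernel} \cite{Ric}, that is, a set $\mathcal K$ which spans no arc and sends an arc to every object outside $\mathcal K$. Keep the paths $P_o$ with $o\in\mathcal K$. As $\mathcal K$ spans no arc, they are internally disjoint and no request is served twice. By the second property of $\mathcal K$, they meet every request and cover $X$.
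\end{proof}

\subsection{Proof of Claim \ref{cl:one}}\label{sec:claim}

Let $n^*=\lfloor\gamma n/100\rfloor$. We start with a deterministic fact.
\begin{itemize}
\item[$(**)$] Suppose every vertex of $Y\cup\{u\}$ has at least $\gamma d$ neighbours in $Y$, and let $k_0-4\le k<2\ell$. Then at least $n^*$ vertices can be reached from $u$ by a path of length $k$ in $G_1[Y\cup\{u\}]$.
\end{itemize}
Let $k_1=\lceil\log_Dn^*\rceil$. Since $D\ge d^{1-\eps/50}$, we have $k_1\le k$. First build a path $P$ of length $k-k_1$ from $u$, keeping its last vertex not $V(P)$-heavy. This is possible because the last vertex has at least $\gamma d/2$ neighbours in $Y\setminus V(P)$, while by Lemma \ref{lem:exp}(a) at most $\gamma^{-3}$ vertices are $V(P)$-heavy.

Let $L_0$ consist of the last vertex of $P$. For $1\le i\le k_1$ choose a set $L_i\subseteq N(L_{i-1})\cap Y$ of size $\min\{D^i,n^*\}$, disjoint from $P$ and the earlier layers. For $i=1$ we have just seen that there is room. For $i\ge2$ there is room by Lemma \ref{lem:exp}(a), as $|V(P)|\le D^2$ and the earlier layers have at most $2|L_{i-1}|$ vertices in total. The layer $L_{k_1}$ proves $(**)$.

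Now fix $Q,R,t,Z',Y$ and the system. We need a set $B$ with $|B|\le\gamma^{-3}t$ and a set $Y'\subseteq Y\setminus B$ such that every vertex outside $B$ has at least $2\gamma d$ neighbours in $Y'$. In case (A), let $B\subseteq\Zb$ be the set of $\Zb$-heavy vertices, so that $|B|\le8\ell t/(10D)$. In case (B), let $Z$ be the set of vertices with fewer than $3\gamma d$ neighbours in $Y$ and let $B=\Zb$, so that $|B|\le2n/(\gamma d)$. In both cases $Y'=Y\setminus\Zb$ works.

Put $Q'=Q\setminus(Z'\cup B)$. Since $|Z'\cup B|\le2\gamma^{-3}t<\gamma n/8$, at most $t/(2\Delta)$ vertices are $(Z'\cup B)$-heavy. So at least $t/2$ requests are \emph{good}, in the sense that both ends have at least $2\gamma d$ neighbours in $Q'$. Apply Lemma \ref{lem:exp}(a) twice, starting from the second ends of the good requests. We find at least $\min\{D^2t/\Delta,\gamma n/8\}$ vertices $y'\in Y'$ for which $G_1$ has a path $vv'y'$ with $v'\in Q'$ and $(u,v,k)$ good.

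For each such $y'$ pick a neighbour $u'\in Q'\setminus\{v'\}$ of $u$. By $(**)$, at least $n^*$ vertices $y$ can be reached from $u'$ by a path of length $k-4$ through $Y'\setminus\{y'\}$. If one of the pairs $yy'$ is an edge of $G_2$, then $uu'\dots yy'v'v$ is the required path. Each pair arises at most twice, so the probability of failure is at most
\[
\exp\big(-\gamma^8\min\{d^3t,dn\}\big).
\]
For a given $t$, the logarithm of the number of choices of $Z'$, $Y$ and the system is $O(\gamma^{-2}\ell t\ln n)$. It is also $O(n+\gamma^{-2}t\ln n)=O(n\ln d)$. These bounds are $o(\gamma^8d^3t)$ and $o(\gamma^8dn)$ respectively, so a union bound completes the proof. \qed

\section{Covers}\label{sec:covers}

Call $H\in\cP(n,\ell,\Delta)$ \emph{normal} if all its lengths are less than $2\ell$. In that case $n/(2\ell)\le e(H)\le n/(\ell-1)$, and so $n/(\Delta\ell)\le h\le3n/\ell$. Define a hypergraph on $E(K_n)$ by
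\[
\cF_H=\{E(H')\setminus E(G_1\cup G_2)\colon H'\text{ is a realisation of }H\}.
\]

\begin{lemma}\label{lem:tau}
Let $q=\theta^{1/2}d^{6\theta}/n$. If the conclusion of Corollary \ref{cor:cover} holds, then $\tau_q(\cF_H)\ge\gamma^6n$ for every normal pattern $H$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:tau}}

Let $\cU$ be a family of nonempty edge sets with $w_q(\cU)<\gamma^6n$. We construct a realisation of $H$ which consists of edges of $G_1\cup G_2$ and a matching that contains no member of $\cU$. This shows that $\cU$ is not a cover. We may assume that all members of $\cU$ are matchings.

There will be $m$ gaps with $j$ \emph{slots} each. The first $s$ slots of a gap are \emph{flexible} and the others are \emph{rigid}. Here
\[
m=\Big\lfloor\frac n{20\Delta\ell}\Big\rfloor,\qquad j=\lceil\theta^2\ell\rceil,\qquad s=\lceil\theta^3\ell\rceil.
\]
The total numbers of rigid and flexible slots are $N_1=(j-s)m\le\theta^2n/20$ and $N_2=sm=\Theta(\theta^3n)$. Note that $N_2\le N_1$ and $s/j\le2\theta$.

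\paragraph{Step 1: the possible ends.}
Put each vertex outside $[3n/\ell]$ and the reserves independently into at most one of five sets. It goes into each of $T_F,T_M$ with probability $\theta^2$, and into each of $T_1,T_2,T_3$ with probability $\theta^4$. Let $T$ be the union of these sets. Call a vertex \emph{deficient} if it has fewer than $2\gamma d$ neighbours in one of the five. By the inequalities of Chernoff and Markov, a.a.s.
\begin{equation}\label{eq:typ}
|T_F|,|T_M|\ge\theta^2n/2,\quad |T_1|,|T_2|,|T_3|\le2\theta^4n,\quad\text{at most $n/d^2$ vertices are deficient.}
\end{equation}
Let $F$ be a maximal matching of $G_1[T_F]$, chosen as a function of $T_F$. Under \eqref{eq:typ}, Lemma \ref{lem:exp}(c) gives $|F|\ge\theta^2n/5$. Then let $M$ be a uniformly random maximum matching of the \emph{complete} graph on $T_M$. The edges of $F$ will fill rigid slots, and the pairs in $M$ will be the ends of gaps.

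For $S\in\cU$, call a pair $\{z,z'\}$ \emph{$S$-closable} if there is a sequence
\[
z=v_0',\ v_1,v_1',\ \dots,\ v_j,v_j',\ v_{j+1}=z'
\]
in which $v_i'v_{i+1}\in S$ for $0\le i\le j$, the vertices $v_i$ and $v_i'$ have a common neighbour for $1\le i\le s$, and $v_iv_i'\in F$ for $s<i\le j$. As $S$ and $F$ are matchings, at most $(Cd)^{2s}$ such sequences start at a given vertex. Let $c(S)$ be the smaller of $\lfloor|S|/j\rfloor$ and the number of $S$-closable pairs in $M$. Define
\[
\omega(S)=\mathbf 1[V(S)\subseteq T]\Big(\frac{55}{N_2}\Big)^{|S|}n^{c(S)},\qquad
\omega(v)=\sum_{S\in\cU\colon v\in V(S)}\omega(S).
\]

Condition on the five sets and assume \eqref{eq:typ}. This determines the $S$-closable pairs. Any $i$ given pairs lie in $M$ with probability at most $(3/|T_M|)^i$. Hence
\[
\mathbb E\,n^{c(S)}\le\sum_{i\le|S|/j}\binom{2|S|}i\big((Cd)^{2s}\cdot6\theta^{-2}\big)^i\le4^{|S|}d^{3s|S|/j}\le(4d^{6\theta})^{|S|}.
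\]
Also $\Pr[V(S)\subseteq T]\le(3\theta^2)^{2|S|}$. So the expectation of $\omega(S)$ on the event \eqref{eq:typ} is at most $(O(\theta)d^{6\theta}/n)^{|S|}=(O(\theta^{1/2})q)^{|S|}$. By Markov's inequality we can fix an outcome which satisfies \eqref{eq:typ} and
\begin{equation}\label{eq:total}
\sum_v\omega(v)=\sum_{S\in\cU}2|S|\,\omega(S)\le\gamma^6n.
\end{equation}

Let $Z$ consist of the deficient vertices and those with $\omega(v)>1/10$. Then $|Z|\le\gamma^5n$. Take $\Zb$ from Lemma \ref{lem:exp}(b), and let $X\subseteq\Zb$ be the set of vertices which are deficient or $\Zb$-heavy. By Lemma \ref{lem:exp}(a),
\[
|X|\le n/d^2+2\gamma^5n/(10D)\le t_0.
\]
Every vertex outside $X$ has at least $\gamma d$ neighbours in each of $T_M\setminus\Zb$, $T_1\setminus\Zb$, $T_2\setminus\Zb$ and $T_3\setminus\Zb$.

\paragraph{Step 2: gaps and units.}
We choose distinct edges $e_g=a_gb_g$ of $H$ and distinct pairs $\{z_g,z_g'\}\in M$ disjoint from $\Zb$, for $g\in[m]$, such that $b_g\notin[h_0]$ and $z'_gb_g\in G_1$. This can be done greedily. At any stage, at least $n/(4\Delta\ell)$ vertices of $[h]\setminus([h_0]\cup X)$ are incident with no chosen edge. By Lemma \ref{lem:exp}(a) they have together at least $\gamma^3n$ neighbours in $T_M\setminus\Zb$. At most $2m+|\Zb|+1<\gamma^3n$ of these neighbours are already used, matched by $M$ into $\Zb$, or unmatched.

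Next choose $N_1$ edges of $F$ disjoint from $\Zb$ and orient them arbitrarily. These are the \emph{rigid units}. Using further vertices of $T_F\setminus\Zb$, extend $T_1\setminus\Zb$ and $T_2\setminus\Zb$ to disjoint sets $T_1^*$ and $T_2^*$ of size $N_2$. Let $U$ be the union of $[h]$, the pairs $\{z_g,z'_g\}$, the rigid units, $T_1^*$, $T_2^*$ and $T_3\setminus\Zb$.

Form a system with the request $(a_g,z_g,\ell_{e_g}-2j-s-2)$ for each $g\in[m]$, and the request $(a,b,\ell_e)$ for every other edge $e=ab$ of $H$. All lengths are at least $k_0+3$, and every vertex of $[h_0]$ is an end. The volume is
\[
n-h-2m-2N_1-3N_2=n-|U|-\big(N_2-|T_3\setminus\Zb|\big)\le n-|U|-\theta^{7/2}n.
\]
By Corollary \ref{cor:cover} there is a solution whose internal vertices avoid $U$ and include $X\setminus[h]$. Let $T_3^*$ consist of $T_3\setminus\Zb$ and the vertices outside $U$ which this solution does not use. Then $|T_3^*|=N_2$.

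The sets $T_1^*,T_2^*,T_3^*$ avoid $X$, so each of their vertices has at least $\gamma d$ neighbours in each of them. It follows that $G_1$ has a perfect matching between $T_i^*$ and $T_3^*$ for $i=1,2$. Indeed, if $S\subseteq T_i^*$ violates Hall's condition, then so does $S'=T_3^*\setminus N(S)$. By Lemma \ref{lem:exp}(a) both sets have size at least $\gamma n/8$, contrary to Lemma \ref{lem:exp}(c). The two matchings form $N_2$ disjoint paths of length two from $T_1^*$ to $T_2^*$. These are the \emph{flexible units}.

\paragraph{Step 3: filling the gaps.}
Assign the rigid units to the rigid slots and the flexible units to the flexible slots by two independent uniformly random bijections. In gap $g$, join $z_g$ to the first vertex of the first unit, the last vertex of each unit to the first vertex of the next, and the last vertex of the last unit to $z'_g$. Call the new edges \emph{links}.

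This gives a $z_g$--$z_g'$ path of length $2j+s+1$. Together with the solution from Step 2 and the edges $z'_gb_g$, these paths form a realisation of $H$. All its edges other than the links lie in $G_1\cup G_2$, and the links form a matching on $T\setminus\Zb$. It remains to show that with positive probability no $S\in\cU$ consists of links.

We only need to consider those $S$ which consist of links for some assignment. For such an $S$, introduce an atomic event for each placement of the units meeting $S$ which turns all edges of $S$ into links. Suppose that $u_1$ rigid and $u_2$ flexible units meet $S$, and let $u=u_1+u_2\le2|S|$. Then each of these events has probability at most $\ee^uN_1^{-u_1}N_2^{-u_2}$.

The edges of $S$ join the units and gap ends which they meet into chains. There are three kinds.
\begin{itemize}
\item A chain with no gap end has one more unit than it has edges. Its placement is determined by the slot of any one of its units, and the number of choices for this slot cancels that unit's factor $1/N_1$ or $1/N_2$.
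\item A chain with one gap end has as many units as edges, and only one placement.
\item A chain with two gap ends fills a whole gap $g$. It has $j$ units, $j+1$ edges and only one placement. The pair $\{z_g,z'_g\}\in M$ is then $S$-closable, so there are at most $c(S)$ such chains.
\end{itemize}
Summing over the events $A$ which belong to $S$, we obtain
\begin{equation}\label{eq:sum}
\sum_A\ee^{|A|}\Pr[A]\le\ee^{4|S|}N_2^{-|S|+c(S)}\le\omega(S).
\end{equation}

We now check the condition of Lemma \ref{lem:lll}. The events which involve a unit with ends $v,v'$ contribute at most $\omega(v)+\omega(v')\le1/5$. Next consider a slot of gap $g$. The events in which it is occupied by a chain with a gap end contribute at most $\omega(z_g)+\omega(z_g')\le1/5$. In every other event involving this slot, it is occupied by one of at most $2|S|$ units lying in chains with no gap end. Prescribing the slot of that unit improves \eqref{eq:sum} by a factor of at least $N_2$. By \eqref{eq:total}, these events contribute at most $\gamma^6n/N_2=o(1)$. So Lemma \ref{lem:lll} applies, and the proof is complete. \qed

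\section{Proofs of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Any pattern can be made normal by subdividing its long edges with new branch vertices $h+1,h+2,\dots$. A realisation of the new pattern is also one of the old, so it suffices to treat normal patterns. Fix $G_1$ and $G_2$ for which Lemma \ref{lem:tau} applies. If $G_3$ contains a member of $\cF_H$, then $G_1\cup G_2\cup G_3$ contains a realisation of $H$.

If $d\le\ln^3n$, then $\theta\le(\ln n)^{-c}$ and $nq=(1+o(1))\theta^{1/2}$. If $d>\ln^3n$, then $nq\le d^{o(1)}$. It follows that $q\ln n\ln\ln n=o(p)$ in the whole range, and that $q\ln^2n=o(p)$ when $d\ge\ln^2n$.

For (i), apply Theorem \ref{thm:ortega} with $k=N=\binom n2$. A given normal pattern fails with probability at most $\exp(-\gamma^6n\ln^2n)$, and there are only $\exp(O(n\ln n/\ell))$ normal patterns. For (ii), apply Corollary \ref{cor:pp} with $L=\lceil\ln^{K+1}n\rceil$ and take a union bound over $\cP$.
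\end{proof}

Theorem \ref{thm:linking} is the case of Theorem \ref{thm:main}(i) in which, after relabelling, $[h]=A\cup B$ and $H$ is a perfect matching. Theorem \ref{thm:cycles} needs one more step, because there are too many cycle factors for part (ii). We treat all long cycles at once, using a switch similar to the absorbers of \cite{Mon} and the comparators of \cite{HMMP}.

Let $x_0y_0x_1y_1\dots x_{k-1}y_{k-1}$ be an even cycle, and let $O,O'$ be disjoint cycles. The even cycle is a \emph{switch} for $O$ and $O'$ if $O'$ contains the edge $x_0y_0$, and $O$ traverses the edges
\[
y_1x_1,\quad y_2x_2,\quad\dots,\quad y_{k-2}x_{k-2},\quad x_{k-1}y_{k-1}
\]
in this order and in these directions. Let $P_i$ be the arc of $O$ between the $i$th and the $(i+1)$st of these edges. Replacing the edges $x_iy_i$ by the edges $y_ix_{i+1}$, with indices modulo $k$, merges $O$ and $O'$ into one cycle. Indeed, from $y_1$ it runs forwards through $P_2,P_4,\dots$ and then backwards through $\dots,P_3,P_1$. It continues from $y_0$ around $O'$ to $x_0$, and returns from $y_{k-1}$ to $y_1$ along the rest of $O$.

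\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Assume $\eps\le1$, and let $\ell=\lceil(1+\eps)\ln n/\ln(np)\rceil$. First expose $G_0\sim\mathcal G(n,\eps p/4)$. A.a.s.\ every set of at least $n/2$ vertices spans at least $6n$ edges of $G_0$. Such a set contains a bipartite subgraph of minimum degree at least $3$, and hence an even cycle of length at most $3\ln n$. So $G_0$ has disjoint even cycles $C_1,C_2,\dots$ of length at most $3\ln n$ which cover at least $n/2$ vertices. Relabel $[n]$ so that these cycles come first, in order.

Let $J=\lceil\ln^3n\rceil$, and call a cycle \emph{long} if its length is at least $20J^2$. For each integer $\sigma\ge20J^2$ fix a representation $\sigma=a(\sigma)J+b(\sigma)(J+1)$ with integers satisfying $|a(\sigma)-b(\sigma)|\le J$. Put $a(0)=b(0)=0$. Both $a(\sigma)$ and $b(\sigma)$ are within $J$ of $\sigma/(2J+1)$.

Consider a cycle factor of girth at least $\ell$ whose long cycles have $\sigma$ vertices in total. Replace the long cycles by cycles $A_1,\dots,A_{a(\sigma)}$ of length $J$ and $B_1,\dots,B_{b(\sigma)}$ of length $J+1$. Add a switch for each existing pair of the form $A_iA_{i+1}$, $B_iB_{i+1}$ or $A_iB_i$, using $C_1,C_2,\dots$ in turn. There are $O(n/J)$ such pairs, and each cycle lies in at most three. So we can place the switches on disjoint arcs, with any two special edges of a cycle at distance at least $\ell$ along it. Call the resulting graph $\Gamma$.

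The graph $\Gamma$ contains a copy of the given factor. To see this, let $0=\sigma_0<\sigma_1<\dots$ be the partial sums of the lengths of the long cycles. For each $r$, group together the $A_i$ with $a(\sigma_{r-1})<i\le a(\sigma_r)$ and the $B_i$ with $b(\sigma_{r-1})<i\le b(\sigma_r)$. The two ranges of indices overlap, so the group is connected by switches. Applying the switches of a spanning tree merges it into one cycle of length $\sigma_r-\sigma_{r-1}$.

Now delete the edges of the cycles $C_i$ from $\Gamma$. What remains describes a pattern in $\cP(n,\ell,2)$. Its branch vertices are the vertices of the cycles $C_i$ that we used, followed by one vertex with a loop for each cycle of the factor which is not long. Any realisation of this pattern forms a copy of $\Gamma$ together with these $C_i$. The pattern depends only on the number of cycles of each length below $20J^2$. So at most $(n+1)^{20J^2}\le\exp(\ln^8n)$ patterns arise. By Theorem \ref{thm:main}(ii), with $\eps/2$ in place of $\eps$, an independent copy of $\mathcal G(n,(1-\eps/4)p)$ a.a.s.\ contains realisations of all of them.
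\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Lemma \ref{lem:tau} holds for all $np\ge(1+\eps)\ln n$ in our range. The assumption $np\ge\ln^2n$ in Theorems \ref{thm:linking} and \ref{thm:main}(i) comes only from the factor $\log N$ in Theorem \ref{thm:ortega}. A conjecture of Campos, Samotij and Cheng states that this factor can be removed, and Han and Zhan have announced a proof (see \cite{Ort}). We have not used this. Given the conjecture, the proof above yields both theorems for $np\ge(1+\eps)\ln n$ with no other change.

It would be interesting to prove a hitting time version of Theorem \ref{thm:cycles}, and to obtain similar results in random regular graphs of large constant degree. Our proof is not algorithmic, and we do not know whether cycle factors of girth $(1+\eps)\ln n/\ln(np)$ can be found in polynomial time.

\end{document}
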